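\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\skel}{\operatorname{skel}}

\title{Murasugi sums of contact open books in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Torisu showed that a Murasugi sum of open books on contact three-manifolds supports the contact connected sum. We extend this to every dimension. Suppose a Liouville manifold is the union of two open Liouville submanifolds, each carrying a monodromy. Then the open book with the composite monodromy is the Liouville connected sum of the two smaller open books along the intersection of their pages. When the intersection is a standard ball, this proves the plumbing conjecture of Bourgeois and van Koert. The general statement answers a question of Ozbagci and Popescu-Pampu. The pages need not be Weinstein.
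\end{abstract}

\maketitle

\section{Introduction and Background}

Two open books of three-manifolds can be combined in several ways. The most elementary is to join their pages by a boundary connected sum. One may instead \emph{plumb} them: choose an arc in each page, thicken the arcs to squares, and identify the squares after a quarter turn. When one of the pages is a Hopf band, this is a \emph{stabilization}. The \emph{Murasugi sum} allows a polygon with any even number of sides in place of the square. In each case the new monodromy is the composite of the old ones, and the new manifold is the connected sum of the old ones \cite{Stallings}. Contact structures behave in the same way:

\begin{theorem}[Torisu \cite{Torisu}]\label{thm:Torisu}
A Murasugi sum of open books supporting the contact three-manifolds $(M_1,\xi_1)$ and $(M_2,\xi_2)$ supports $(M_1,\xi_1)\#(M_2,\xi_2)$.
\end{theorem}

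Our subject is the corresponding statement in dimension $2n+1$, where the pages are Liouville manifolds. Let $\lambda$ be a $1$-form on a $2n$-manifold $W$ with $d\lambda$ symplectic. Its Liouville field $Z$ is defined by $\iota_Zd\lambda=\lambda$, and we write $Z^t$ for the flow. A \emph{core domain} is a compact codimension zero submanifold $W^0$ such that $Z$ points strictly outward along $\partial W^0$ and every orbit meets $W^0$. We call $(W,\lambda)$ a \emph{Liouville manifold} if $Z$ is complete and a core domain exists. Every compact set then lies in the interior of some core domain. The \emph{skeleton}
$$\skel(W)=\bigcap_{t\ge0}Z^{-t}(W^0)$$
is the compact set of points whose forward orbit is relatively compact. The basic example is $\C^n$ with $\lambda_0=\frac12\sum(q_k\,dp_k-p_k\,dq_k)$.

A \emph{monodromy} of $W$ is a compactly supported diffeomorphism $\phi$ with $\phi^*\lambda-\lambda=dh$ for a compactly supported function $h$. Any compactly supported symplectomorphism can be isotoped to one, in a way that depends smoothly on parameters; see the proof of \cite[Lemma 7.3.4]{Geiges}. Giroux \cite{Giroux} associates to $(W,\phi)$ a closed contact manifold $\OB(W,\phi)$, the \emph{contact open book}.

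Bourgeois and van Koert \cite[Section 7]{BvK} defined the plumbing of two contact open books along Lagrangian disks in their pages. They observed that the underlying smooth manifold is the connected sum, and conjectured that the contact structure is the contact connected sum. To our knowledge this has been established in higher dimensions in only two situations. The first is that of boundary-parallel disks \cite{BvK}. The second is stabilization, where one summand is $T^*S^n$ with a Dehn twist \cite{Giroux,vK} or its inverse (see \cite{CMP}).

Ozbagci and Popescu-Pampu \cite{OPP} later extended the Murasugi sum to smooth open books of any dimension, gluing the pages along an arbitrary common patch. Among the open questions that end their paper, they ask how a patch must sit in the pages of two contact open books for the sum to be a contact open book, and they ask for an analogue of Theorem \ref{thm:Torisu}. We use the following definition.

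\begin{defn}\label{def:sum}
A \emph{patch} in a Liouville manifold $(W,\lambda)$ is an open subset which, with the restriction of $\lambda$, is itself a Liouville manifold. In particular it is invariant under $Z^t$. We say that $W$ is the \emph{Murasugi sum of $W_1$ and $W_2$ along $X$}, and write $W=W_1*_XW_2$, if $W_1,W_2,X$ are patches in $W$ with
$$W=W_1\cup W_2,\qquad X=W_1\cap W_2.$$
\end{defn}

A monodromy of $W_i$ extends by the identity to a monodromy of $W$, which we denote by the same letter. The definition covers the earlier operations:
$$\{\text{stabilizations}\}\subset\{\text{plumbings}\}\subset\{\text{sums along }\C^n\}\subset\{\text{sums along patches}\}.$$

The operation on contact manifolds that matches Definition \ref{def:sum} is Avdek's \emph{Liouville connected sum} $M_1\#_XM_2$ \cite{Avdek}. It is defined whenever a core domain of $X$ is embedded in both $M_1$ and $M_2$ as a Liouville hypersurface, for example inside a page. We recall it in Section 2. Our main result is:

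\begin{theorem}\label{thm:main}
Let $W=W_1*_XW_2$, and let $\phi_i$ be a monodromy of $W_i$. Then there is a contactomorphism
$$\OB(W,\phi_2\phi_1)\;\cong\;\OB(W_1,\phi_1)\;\#_X\;\OB(W_2,\phi_2),$$
where the sum is taken along a copy of $X$ in a page of each summand. If $X=(\C^n,\lambda_0)$, the right side is the ordinary contact connected sum.
\end{theorem}

It remains to say when the sum of two given pages exists. Let $X$ be a patch in each of two Liouville manifolds $W_1,W_2$, and fix a core domain $X^0$ of $X$. The \emph{attaching set} of $W_i$ is
$$A_i=\partial X^0\cap\skel(W_i).$$
If $W_i$ is built from $X^0$ by attaching Weinstein handles along disjoint isotropic spheres, $A_i$ is the union of those spheres.

\begin{theorem}\label{thm:exist}
The space obtained by gluing $W_1$ to $W_2$ along $X$ is a Liouville manifold, and hence is a Murasugi sum $W_1*_XW_2$, if and only if $A_1\cap A_2=\emptyset$.
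\end{theorem}

Theorems \ref{thm:main} and \ref{thm:exist} together answer the question of Ozbagci and Popescu-Pampu. They also give the conjecture of Bourgeois and van Koert:

\begin{cor}\label{cor:plumb}
For $i=1,2$ let $D_i$ be a Liouville domain of dimension $2n\ge4$, let $\phi_i$ be a monodromy supported in its interior, and let $L_i\subset D_i$ be a properly embedded Lagrangian disk with Legendrian boundary. Let $P$ be the plumbing of $D_1$ and $D_2$ along $L_1$ and $L_2$. Then
$$\OB(P,\phi_2\phi_1)\cong\OB(D_1,\phi_1)\,\#\,\OB(D_2,\phi_2).$$
\end{cor}

In particular the contact manifold does not depend on the disks. The invariance of a contact structure under positive stabilization is the simplest instance of the next statement.

\begin{cor}\label{cor:stab}
Plumbing with any open book of the standard contact sphere, along any Lagrangian disks, does not change the contact manifold. Plumbing with an open book of an overtwisted manifold always gives an overtwisted manifold.
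\end{cor}

\noindent{\bf Examples:} Theorem \ref{thm:main} identifies the following open books.
\begin{enumerate}
\item Plumb disk cotangent bundles $D^*Q_k$ of closed $n$-manifolds, $n\ge 2$, according to a finite tree. Let $\phi_k$ be any monodromy supported in the interior of $D^*Q_k$. The product of the $\phi_k$, in any order, gives the contact connected sum of the manifolds $\OB(T^*Q_k,\phi_k)$.
\item Let $\Lambda_1,\Lambda_2$ be disjoint Legendrian links of spheres in $S^{2n-1}$. Attach Weinstein handles to the ball along $\Lambda_i$ to get $W_i$, and along both links to get $W$. Then $\OB(W,\phi_2\phi_1)$ is the contact connected sum of the $\OB(W_i,\phi_i)$, however $\Lambda_1$ and $\Lambda_2$ are linked with each other.
\item For $n=1$ and $X=\C$ we recover Theorem \ref{thm:Torisu}, up to contactomorphism.
\end{enumerate}

\medskip
\noindent{\bf Remarks:} The closest earlier result is the case $W_1=W_2=X$ of Theorem \ref{thm:main}, which is due to Avdek \cite{Avdek}: summing two open books along entire pages composes their monodromies. The handle that defines $\#_X$ is also his; compare the gluing of Weinstein pairs in \cite{Eliashberg}. Our Liouville forms are built from cotangent lifts of vector fields, a device familiar from the creation and cancellation of critical points in \cite{CE}. What we add is a single deformation on $W\times\R^2$ which narrows Avdek's handle from $W$ down to $X$. It does not use a handle decomposition, so neither the pages nor the Lagrangian disks need to satisfy any Weinstein or regularity hypothesis.

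\section{Proof of Theorems and Corollaries}

We obtain Theorem \ref{thm:main} from a chain of three contactomorphisms. The outside results we need are Gray's stability theorem, the Lagrangian neighborhood theorem, and Weinstein's description of the contact connected sum by a $1$-handle \cite{Weinstein}. For background on these see \cite{Geiges}. We first put the constructions involved into a convenient form.

\medskip
\noindent{\bf Orbit spaces.} Suppose the flow of a Liouville field acts freely and properly on an open set. The orbit space is then a cooriented contact manifold. Hypersurfaces transverse to the flow serve as charts, and the Liouville form restricts to a contact form on each of them.

We will also use compact domains with corners, where the Liouville field points strictly outward along every face. We round the corners so that each new outward conormal is a positive combination of the conormals of the adjacent faces. A small rounding of this kind is transverse to the Liouville field, and one rounding serves for a compact family of such fields.

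\medskip
\noindent{\bf Twisting.} Let $V^0$ be a core domain of a $2n$-dimensional Liouville manifold $(V,\lambda)$, and let $M$ be a closed cooriented contact $(2n+1)$-manifold. A \emph{Liouville hypersurface} is an embedding $j:V^0\to M$ such that $j^*\alpha=\lambda$ for some positive contact form $\alpha$. The Reeb field is transverse to $j$, and its flow gives a \emph{chart} $V^0\times[-\delta,\delta]$ in which $\alpha=\lambda+dr$. The possible forms $\alpha$ make up a convex set.

Let $\phi$ be a monodromy, with $\phi$ and $h$ supported in the interior of $V^0$. Replacing $\phi$ by $Z^{-s}\phi Z^{s}$ replaces $h$ by $e^{-s}h\circ Z^s$, so by taking $s$ large we may assume $|h|<\delta/2$. Remove the slab $\{0\le r\le\delta/2\}$ from the chart and insert the slab $\{0\le r\le\delta/2+h(w)\}$. Attach its top by
$$(w,r)\mapsto(\phi(w),\,r-h(w)),$$
which preserves $\lambda+dr$, and the rest of its boundary by the identity. We call the resulting contact manifold \emph{$M$ twisted along $j$ by $\phi$}.

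The construction depends smoothly on all of its data. By Gray's theorem, the result is independent of $\alpha$, $\delta$ and $s$. For the same reason it is unchanged when the contact structure, $\lambda$, $j$ and $\phi$ vary in a smooth family.

\medskip
\noindent{\bf Open books.} Give $V\times\C$ the form $\lambda+\frac12(x\,dy-y\,dx)$, and let $Q(V)$ be the orbit space of the complement of its skeleton. For $z\ne0$ the orbits through $V^0\times\{z\}$ form a Liouville hypersurface, a \emph{page}. Then $\OB(V,\phi)$ is $Q(V)$ twisted along one page by $\phi$. Indeed, the twist replaces $V^0\times S^1$ by the contact mapping torus of $\phi$ and leaves the neighborhood of the binding alone, which is Giroux's construction.

If we twist along two pages with different values of $\arg z$, by $\phi_1$ and $\phi_2$, we get the mapping torus of the composite. The result is therefore $\OB(V,\phi_2\phi_1)$, and equally $\OB(V,\phi_1\phi_2)$. In all of these manifolds, any untwisted page is still a Liouville hypersurface.

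\medskip
\noindent{\bf Liouville connected sums.} Let $j_i:X^0\to M_i$ be Liouville hypersurfaces for $i=1,2$. The handle is
\begin{equation}\label{eq:handle}
H=X\times\R^2,\qquad \Lambda_H=\lambda-x\,dy-2y\,dx,
\end{equation}
with Liouville flow $(w,x,y)\mapsto(Z^tw,e^{-t}x,e^{2t}y)$. The form $\Lambda_H$ restricts to $\lambda\mp dy$ on $\{x=\pm1\}$. We may therefore identify the chart of $j_1$ with $X^0\times\{1\}\times[-\delta,\delta]$ by $y=-r$, and the chart of $j_2$ with $X^0\times\{-1\}\times[-\delta,\delta]$ by $y=r$.

Choose a smooth function $g(w,y)\le1$ which is negative on $\skel(X)\times\{0\}$ and equals $1$ outside a compact subset of the interior of $X^0\times[-\delta,\delta]$. We also require its derivative along $Z+2y\partial_y$ to be nonnegative everywhere and positive where $g=0$. The hypersurface
$$S=\{x^2=g(w,y)\}$$
is transverse to the flow, and every orbit outside $\skel(X)\times\R\times\{0\}$ meets it exactly once. Where $g=1$ it coincides with $\{x=\pm1\}$. The sum $M_1\#_XM_2$ is obtained by replacing the two charts with the part of $S$ that lies over $X^0\times[-\delta,\delta]$. This is the convex end of Avdek's handle attachment. For $X=\C^n$, the model \eqref{eq:handle} is Weinstein's $1$-handle, so the sum is the contact connected sum.

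Following the flow back to $\{x=\pm1\}$ gives a description without $g$. The sum is covered by three open sets:
\begin{equation}\label{eq:cover}
M_1\setminus j_1(\skel X),\qquad M_2\setminus j_2(\skel X),\qquad \mathcal U.
\end{equation}
Here $\mathcal U$ consists of the orbits in $H\setminus(\skel(X)\times\R\times\{0\})$ that lie in $\{x=0\}$ or pass through the interior of one of the two charts. An orbit through a chart is glued to the corresponding point of $M_i$. By Gray's theorem the sum depends only on $j_1$ and $j_2$, and is unchanged when they vary in smooth families.

\medskip
From now until the end of the proof of Theorem \ref{thm:main}, let $W=W_1*_XW_2$, and put
$$C_1=W\setminus W_2\subset W_1,\qquad C_2=W\setminus W_1\subset W_2.$$
These sets are closed in $W$, disjoint, and invariant under $Z^t$.

\begin{lemma}\label{lem:skel}
We have $\skel(W)=\skel(W_1)\cup\skel(W_2)$ and $\skel(X)=\skel(W_1)\cap\skel(W_2)$. If $w\in\skel(W)\setminus\skel(W_2)$, then $Z^tw$ eventually stays in any given neighborhood of $C_1$. The same holds with the indices exchanged.
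\end{lemma}

\begin{proof}
Let $w\in\skel(W)\setminus\skel(W_2)$. Either the orbit of $w$ lies in $C_1$, or it lies in $W_2$ and eventually leaves each compact subset of $W_2$ for good. In both cases its forward limit set is a nonempty compact subset of $C_1$. This proves the assertion about neighborhoods.

Since $W_1$ is open, invariant and contains $C_1$, it contains the closure of the forward orbit. Thus $w\in\skel(W_1)$, and so $\skel(W)\subset\skel(W_1)\cup\skel(W_2)$. The opposite inclusion is immediate. Finally, a forward orbit has compact closure in both $W_1$ and $W_2$ exactly when it has compact closure in $X$.
\end{proof}

Choose core domains $X^0$, $W_1^0$, $W_2^0$ and $W^0$ as follows. The interior of $W_i^0$ contains $X^0$ and the supports of $\phi_i$ and its function $h_i$. The interior of $W^0$ contains $W_1^0\cup W_2^0$. Since $C_1$ is disjoint from $C_2\cup W_2^0$, and $C_2$ is disjoint from $C_1\cup W_1^0$, there are smooth functions $\chi_1,\chi_2:W\to[0,1]$ with disjoint supports such that
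\begin{equation}\label{eq:chi}
\begin{aligned}
\chi_1&=1\text{ near }C_1, &\qquad \chi_1&=0\text{ near }W_2^0,\\
\chi_2&=1\text{ near }C_2, &\qquad \chi_2&=0\text{ near }W_1^0.
\end{aligned}
\end{equation}

To a smooth function $v(w,x)$ on $W\times\R$ we associate the form
$$\Lambda_v=\lambda+d(yv)-y\,dx$$
on $W\times\R^2$. Its differential is $d\lambda+dx\wedge dy$ for every $v$. Its Liouville field is
\begin{equation}\label{eq:field}
Z_v=Z+y\,Y_v+v\,\partial_x+(1-\partial_xv)\,y\,\partial_y,
\end{equation}
where $Y_v$ is tangent to $W$ and $\iota_{Y_v}d\lambda$ is the differential of $v$ in the $W$ directions.

Fix a smooth odd function $b(x)$ such that
$$b'\le\tfrac12,\qquad b(x)=-x\ \text{ for }|x|\le1,\qquad b(x)=\tfrac12(x-4)\ \text{ for }x\ge2.$$
The zeros of $b$ are $0$ and $\pm4$. The flow of $b\,\partial_x$ is attracted to $0$ and repelled from $\pm4$. Set
\begin{align*}
v_0&=\tfrac12x,\\
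v_1&=(1-\chi_1-\chi_2)\,b(x)+\chi_1\cdot\tfrac12(x-4)+\chi_2\cdot\tfrac12(x+4),
\end{align*}
and let $v_s=(1-s)v_0+sv_1$ for $s\in[0,1]$. For each $w$, the function $v_s(w,\cdot)$ is a convex combination of $b$ and of $\frac12x$, $\frac12(x-4)$, $\frac12(x+4)$. Hence
\begin{equation}\label{eq:adm}
\partial_xv_s\le\tfrac12,\qquad v_s(w,5)>0,\qquad v_s(w,-5)<0.
\end{equation}
By \eqref{eq:field} and \eqref{eq:adm}, there is an $\eta>0$ such that every $Z_{v_s}$ points strictly outward along every face of
$$W^0\times[-5,5]\times[-\eta,\eta].$$
(The smallness of $\eta$ is needed only on the face over $\partial W^0$, to control the term $yY_{v_s}$.) Let $B$ be this box with its corners slightly rounded. Define
$$P_1(w)=(w,5,0)\ \text{ for }w\in W_1^0,\qquad P_2(w)=(w,-5,0)\ \text{ for }w\in W_2^0.$$
Since $\Lambda_v=\lambda+v\,dy+y(dv-dx)$, we have $P_i^*\Lambda_{v_s}=\lambda$. So $P_1$ and $P_2$ are Liouville hypersurfaces in $(\partial B,\Lambda_{v_s})$ for every $s$.

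Finally, let
\begin{align*}
\Omega&=\big(W_1\times\{x>0\}\big)\cup\big(X\times\R^2\big)\cup\big(W_2\times\{x<0\}\big)\ \subset\ W\times\R^2,\\
\Sigma&=\Big(\big(\skel(W_1)\times\{4\}\big)\cup\big(\skel(X)\times[-4,4]\big)\cup\big(\skel(W_2)\times\{-4\}\big)\Big)\times\{0\}.
\end{align*}
The field $Z_b$ is complete, and is the sum of $Z$ and a field on $\R^2$. The open set $\Omega$ and the compact set $\Sigma\subset\Omega$ are invariant under its flow.

\begin{prop}\label{prop:chain}
The following are contactomorphic closed manifolds:
\begin{enumerate}
\item $\OB(W,\phi_2\phi_1)$;
\item $(\partial B,\Lambda_{v_1})$, twisted along $P_i$ by $\phi_i$ for $i=1,2$;
\item the orbit space of $Z_b$ on $\Omega\setminus\Sigma$, twisted by $\phi_i$ along the orbits through $P_i$ for $i=1,2$;
\item $\OB(W_1,\phi_1)\#_X\OB(W_2,\phi_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We compare consecutive entries of the list.

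\medskip
\noindent{$\bf 1\cong2$}\ \ The forms $\Lambda_{v_s}$ give a smooth family of contact structures on $\partial B$, and $P_1,P_2$ are Liouville hypersurfaces with form $\lambda$ throughout. So the twisted manifolds at $s=0$ and $s=1$ are contactomorphic.

At $s=0$ we have $\Lambda_{v_0}=\lambda+\frac12(x\,dy-y\,dx)$. Thus $B$ is a core domain of $W\times\C$, and $\partial B=Q(W)$. The hypersurfaces $P_1$ and $P_2$ lie in the pages $z=5$ and $z=-5$. As $\phi_i$ and $h_i$ are supported in the interior of $W_i^0$, twisting along $P_i$ is the same as twisting along the whole page. The twisted manifold at $s=0$ is therefore $\OB(W,\phi_2\phi_1)$.

\medskip
\noindent{$\bf 2\cong3$}\ \ The main point is the following claim:

\smallskip
\emph{The set of points of $B$ whose forward $Z_{v_1}$-orbit stays in $B$ is exactly $\Sigma$.}
\smallskip

By \eqref{eq:field} and \eqref{eq:adm}, $|y|$ grows at least as fast as $e^{t/2}$. So an orbit that stays in $B$ has $y=0$. On $\{y=0\}$ the equations of the flow are
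$$\dot w=Z(w),\qquad \dot x=v_1(w,x).$$
The first equation forces $w\in\skel(W)$. By Lemma \ref{lem:skel} there are three cases.

Suppose first that $w\in\skel(X)$. Its orbit stays in $W_1^0\cap W_2^0$, where $\chi_1=\chi_2=0$. So $\dot x=b(x)$, and $x$ stays in $[-5,5]$ if and only if $|x|\le4$.

Suppose next that $w\in\skel(W_1)\setminus\skel(W_2)$. Its orbit stays in $W_1^0$, where $\chi_2=0$. Since $b(4)=0$, we have $v_1(Z^tw,4)=0$ for all $t$, so $x\equiv4$ is a solution. By Lemma \ref{lem:skel} and \eqref{eq:chi}, $\chi_1(Z^tw)=1$ for all large $t$. From then on $\dot x=\frac12(x-4)$, so a bounded solution equals $4$ for large $t$. By uniqueness it equals $4$ for all $t$.

The case $w\in\skel(W_2)\setminus\skel(W_1)$ is symmetric, and gives $x\equiv-4$. This proves the claim.

Now compare $v_1$ with $b$. By \eqref{eq:chi} and the formula for $b$, we have $v_1=b$ on a neighborhood of
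\begin{equation}\label{eq:agree}
\big(W_1^0\times[3,5]\big)\ \cup\ \big((W_1^0\cap W_2^0)\times[-5,5]\big)\ \cup\ \big(W_2^0\times[-5,-3]\big).
\end{equation}
In particular $\Lambda_{v_1}=\Lambda_b$ on an open set $U$ with $\Sigma\subset U\subset\Omega$.

The backward flow of $Z_{v_1}$ maps $B$ into itself. Let $B_T$ be the image of $B$ under the time $-T$ flow. These compact domains decrease as $T$ grows and contain $\Sigma$ in their interiors. By the claim, their intersection is $\Sigma$. Fix $T$ so large that $B_T\subset U$. The flow gives a contactomorphism
$$(\partial B,\Lambda_{v_1})\longrightarrow(\partial B_T,\Lambda_{v_1})=(\partial B_T,\Lambda_b),$$
and $Z_b$ points strictly outward along $\partial B_T$.

We check that each $Z_b$-orbit in $\Omega\setminus\Sigma$ crosses $\partial B_T$ exactly once. It crosses at most once, because $Z_b$ points outward. In backward time it approaches
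$$\skel(W_1)\times\{(4,0)\},\qquad \skel(X)\times\{(0,0)\}\qquad\text{or}\qquad \skel(W_2)\times\{(-4,0)\},$$
according as $x>0$, $x=0$ or $x<0$. These sets lie in $\Sigma$, so the orbit meets the interior of $B_T$. It cannot remain in $B_T$ for all forward time, since it would then be an orbit of $Z_{v_1}$, and the claim would put it in $\Sigma$. Hence $\partial B_T$ is the orbit space of $Z_b$ on $\Omega\setminus\Sigma$, and in particular that orbit space is a closed contact manifold.

It remains to follow the two hypersurfaces. For $w\in W_1^0$, the backward $Z_b$-orbit of $(w,5,0)$ stays in $W_1^0\times(4,5]\times\{0\}$. By \eqref{eq:agree} it is also the backward $Z_{v_1}$-orbit. So our contactomorphism sends $P_1(w)$ to the $Z_b$-orbit through $P_1(w)$. The same holds for $P_2$, and the twisted manifolds are therefore contactomorphic.

\medskip
\noindent{$\bf 3\cong4$}\ \ Consider the half-plane $\{x>0\}$ with the form $d(yb)-y\,dx$. Its Liouville flow is complete, and every backward orbit converges to $(4,0)$. For $x\ge2$ the form equals
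$$\tfrac12\big((x-4)\,dy-y\,dx\big).$$
So translation by $-4$ near $(4,0)$ extends, using the two flows, to an isomorphism of the half-plane with $(\C,\lambda_0)$. This isomorphism sends $(5,0)$ to $1$, and $(1,0)$ to a negative real number. Since $b$ is odd, the map $(x,y)\mapsto(-x,-y)$ preserves the form, and gives the same description of $\{x<0\}$.

Thus $W_1\times\{x>0\}$ is isomorphic to $W_1\times\C$, with skeleton $\skel(W_1)\times\{(4,0)\}$. In its orbit space $Q(W_1)$, the hypersurface $P_1$ is a page. The Liouville hypersurface
$$j_1(w)=\text{the orbit through }(w,1,0),\qquad w\in X^0,$$
lies in the opposite page. The remaining part of $\Sigma$ in $\{x>0\}$ is $\skel(X)\times(0,4)\times\{0\}$, which is the union of the orbits in $j_1(\skel X)$. So the orbits of $\Omega\setminus\Sigma$ with $x>0$ form $Q(W_1)\setminus j_1(\skel X)$. Likewise those with $x<0$ form $Q(W_2)\setminus j_2(\skel X)$, where $j_2(w)$ is the orbit through $(w,-1,0)$.

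All other orbits of $\Omega\setminus\Sigma$ lie in $X\times\{0\}\times\R$. On the forward invariant region $X\times[-1,1]\times\R$ we have
$$\Lambda_b=\lambda-x\,dy-2y\,dx=\Lambda_H.$$
The slices $X^0\times\{\pm1\}\times[-\delta,\delta]$ of this region are charts for $j_1$ and $j_2$. Hence the orbit space of $\Omega\setminus\Sigma$ is covered by the three sets in \eqref{eq:cover}, with the same gluing maps and contact structures. It is therefore $Q(W_1)\#_XQ(W_2)$.

The charts of $j_i$ and $P_i$ in $Q(W_i)$ can be taken disjoint, so the twists commute with the sum. Twisting $Q(W_i)$ along $P_i$ gives $\OB(W_i,\phi_i)$, with $j_i$ lying in an untwisted page.
\end{proof}

Theorem \ref{thm:main} is the contactomorphism between (1) and (4). Its last sentence follows from the identification of \eqref{eq:handle} with Weinstein's $1$-handle when $X=\C^n$.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:exist}:} If the glued space is a Liouville manifold, Lemma \ref{lem:skel} gives $A_1\cap A_2=\partial X^0\cap\skel(X)=\emptyset$.

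Conversely, suppose that $A_1\cap A_2=\emptyset$, and let $W$ be the glued space. Choose core domains $W_i^0$ containing $X^0$ in their interiors. Each point of $X\setminus\skel(X)$ is uniquely of the form $Z^ta$ with $a\in\partial X^0$. For $a\in\partial X^0\setminus A_i$, let $T_i(a)>0$ be the time at which the orbit of $a$ crosses $\partial W_i^0$. This function is smooth and tends to $\infty$ as $a$ approaches $A_i$. We put $T_i=\infty$ on $A_i$. We will use the following observation twice:

\smallskip
$(*)$ \emph{If $Z^{t_k}a_k$ converges in $W_i$ to a point outside $X$, then $t_k\to\infty$ and every limit point of $(a_k)$ lies in $A_i$.}
\smallskip

Indeed, $t_k\to\infty$ because the sequence leaves every compact subset of $X$. If a subsequence of $(a_k)$ converged to a point outside $A_i$, then $T_i(a_k)$ would be bounded along it, and $Z^{t_k}a_k$ would leave every compact subset of $W_i$.

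By $(*)$, no sequence in $X$ converges both to a point of $W_1\setminus X$ and to a point of $W_2\setminus X$. So $W$ is Hausdorff. The two Liouville forms glue, and the resulting Liouville field is complete.

To find a core domain, choose a smooth function $\rho:\partial X^0\to[0,1]$ equal to $1$ near $A_1$ and to $0$ near $A_2$. Put $T=\rho T_1+(1-\rho)T_2$, so that $T=T_i$ near $A_i$. Let
$$D=(W_1^0\setminus X)\cup(W_2^0\setminus X)\cup X^0\cup\{Z^ta: a\in\partial X^0,\ 0\le t\le T(a)\}.$$
By $(*)$, $D$ coincides with $W_i^0$ near each point of $W_i\setminus X$. Within $X$ it is bounded by the graph of $T$. Thus $D$ is a closed subset of $W$ with smooth boundary, along which $Z$ points outward. Every orbit meets $D$.

Finally, $D$ is compact. The points $Z^ta\in D$ with $t\ge0$ and $a$ near $A_i$ lie in $W_i^0$, and $T$ is bounded for all other $a$. So $D$ is contained in a compact set. \qed

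\bigskip
In applications it is convenient to recognize Murasugi sums from compact domains. Suppose a core domain of $W$ is a union $D_1\cup D_2$ of two compact subdomains. Suppose also that $Z$ points strictly outward along the boundaries of $D_1$, $D_2$ and $D_1\cap D_2$, which may have corners. The orbits through each of these three sets form a patch, isomorphic to its completion. An orbit that meets both $D_1$ and $D_2$ lies in both for very negative times, so it meets $D_1\cap D_2$. Hence
\begin{equation}\label{eq:domains}
W=\widehat{D_1}*_{X}\widehat{D_2},\qquad X=\widehat{D_1\cap D_2},
\end{equation}
where a hat denotes the completion.

\bigskip
\noindent{\bf Proof of Corollary \ref{cor:plumb}:} We recall the construction of the plumbing, choosing the Liouville forms with some care. Let $(D,\lambda,L,\phi)$ be either of the two sets of data. The Lagrangian neighborhood theorem gives Darboux coordinates $(q,p)$ near $L$ in which $L=\{|q|\le1,\ p=0\}$. Write $\lambda-\lambda_0=dF$ near $L$. Both forms vanish on the connected sphere $\partial L$, so we may take $F=0$ there. Since $L$ is transverse to $\partial D$, there is a constant $c$ with $|F|\le c|p|$ on $\partial D$ near $\partial L$.

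Given $\varepsilon>0$, choose a cutoff function $\kappa(|p|)$ which equals $1$ near $p=0$, vanishes for $|p|\ge\varepsilon$, and satisfies $|p|\,|\kappa'|\le\varepsilon$. Such functions exist because $\int_0^\varepsilon dr/r$ diverges. Then
$$\lambda-d(\kappa F)=(1-\kappa)\lambda+\kappa\lambda_0-F\,d\kappa.$$
The Liouville fields of $\lambda$ and $\lambda_0$ both point outward along $\partial D$ near $\partial L$. The vector field dual to $F\,d\kappa$ has length $O(\varepsilon)$ on $\partial D$. So for small $\varepsilon$, the forms $\lambda-s\,d(\kappa F)$ with $0\le s\le1$ all have outward pointing Liouville fields. The map $\phi$ is a monodromy for each of them, and $\OB(D,\phi)$ does not change along the family. We may therefore assume that $\lambda=\lambda_0$ near $L$.

After moving $\partial D$ slightly along the flow, a thin box $\{|q|\le1,\ |p|\le a^2\}$ lies in $D$ and meets $\partial D$ exactly in $\{|q|=1\}$. We use the same small $a$ for both domains. The substitution $(q,p)\mapsto(aq,p/a)$ preserves $\lambda_0$ and turns the box into
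$$N=\{|q|\le a,\ |p|\le a\}.$$
The plumbing $P$ is $D_1\cup D_2$, with the two copies of $N$ identified by $(q,p)\mapsto(-p,q)$ and the corners rounded. This map preserves $\lambda_0$, so the Liouville forms glue, and the Liouville field points outward along every face. Any other primitive of the symplectic form with outward Liouville field is joined to this one by a line segment of such primitives. So our choice of form does not affect $\OB(P,\phi_2\phi_1)$.

Now $D_1\cap D_2=N$, whose completion is $(\C^n,\lambda_0)$. By \eqref{eq:domains} we have $\widehat P=\widehat{D_1}*_{\C^n}\widehat{D_2}$, and Theorem \ref{thm:main} applies. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{cor:stab}:} Apply Corollary \ref{cor:plumb}, or Theorem \ref{thm:Torisu} when $n=1$. The standard sphere is the unit for contact connected sum. A connected sum with an overtwisted manifold can be performed away from an overtwisted disk in the sense of \cite{BEM}, so it is overtwisted. \qed

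\bigskip
It remains to justify the three examples from the introduction. For Example (1), choose a leaf of the tree. A cyclic permutation of the factors does not change the open book, so we may assume that the monodromy of this leaf is applied last. The page is obtained by plumbing the leaf to the rest of the tree along two cotangent fibers. Corollary \ref{cor:plumb} splits off the summand belonging to the leaf, and we continue by induction.

In Example (2), attach the handles along disjoint neighborhoods of $\Lambda_1$ and $\Lambda_2$. Let $D_i$ be the ball together with the handles on $\Lambda_i$. Then $D_1\cap D_2$ is the standard ball, and \eqref{eq:domains} gives $W=W_1*_{\C^n}W_2$.

For Example (3), regard the summing polygon as a $0$-handle. Build each surface from it by attaching further $0$- and $1$-handles, using only those sides of the polygon that are interior to that surface. The two surfaces use alternate sides, so the resulting Weinstein structures fit together and \eqref{eq:domains} applies with $X=\C$. Every mapping class of a surface fixing the boundary is represented by a monodromy, so Theorem \ref{thm:main} covers all classical Murasugi sums.

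\end{document}
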